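# A classification-free proof that 3-regular exterior 3-forms in dimension at most 7 define Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois-Violette and Torrecillas proved that the quadratic algebra of a 3-regular exterior 3-form in dimension at most 7 is a regular 3-Calabi–Yau domain. Their proof works through the classification of 3-forms. We give a short direct proof, valid over every field. Linear algebra shows that some contraction of the form has corank one. A count of words then shows that the Koszul complex is exact.

## 1. The theorem and its history

Let $K$ be a field, $V$ a vector space of dimension $n\ge 3$, and $\alpha\in\Lambda^3V^*$ an alternating trilinear form. Write $\alpha_v=\alpha(v,\cdot,\cdot)$ for its contraction with $v\in V$. The form is **3-regular** if

- it is nondegenerate, that is, $\alpha_v=0$ implies $v=0$; and
- whenever $L,L'\in\operatorname{End}V$ satisfy $\alpha(LX,Y,Z)=\alpha(X,L'Y,Z)$ for all $X,Y,Z$, then $L=L'$ is a scalar.

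Choose a basis $e_1,\dots,e_n$ of $V$ with dual basis $x_1,\dots,x_n$, and put $\alpha_{ijk}=\alpha(e_i,e_j,e_k)$. The algebra of $\alpha$ is
$$
A=K\langle x_1,\dots,x_n\rangle/(f_1,\dots,f_n),\qquad
f_i=\sum_{j,k}\alpha_{ijk}x_jx_k=\sum_{j<k}\alpha_{ijk}[x_j,x_k].
$$
It is **regular of dimension 3** if it has global dimension 3 and $\operatorname{Ext}^i_A(K,A)$ is $K$ for $i=3$ and zero otherwise. Put $A^e=A\otimes A^{\mathrm{op}}$. The algebra is **3-Calabi–Yau** if it has a finite resolution by finitely generated projective bimodules, and $\operatorname{Ext}^i_{A^e}(A,A^e)$ is the bimodule $A$ for $i=3$ and zero otherwise.

**Theorem.** *Let $K$ be any field and let $\alpha$ be 3-regular, with $n\le7$. Then $n$ is odd, and $A$ is a Koszul domain that is regular of dimension 3 and 3-Calabi–Yau. Its Hilbert series is $(1-nt+nt^2-t^3)^{-1}$.*

### Previous work

For algebraically closed $K$, this is the main theorem of Dubois-Violette and Torrecillas [DT, §5]. They start from the Cohen–Helminck classification [CH], which gives nine nondegenerate orbits in dimensions at most 7. They exclude the two orbits in dimension 6 by explicit matrices and treat five orbits as Ore extensions. Each of the remaining two is handled by its own induction on syzygies.

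Earlier, Roos [R, §§1–2] had obtained the Koszul property in characteristic zero from Gurevich's classification and Gröbner basis computations. The theorem fails for $n=8$; see [R, Example 2.1] and [DT, §6].

The shortest argument I can assemble from the literature combines two other results.

- Draisma and Shaw [DS, §3] remark that, by the classification, a nondegenerate form in dimension 5 or 7 over an algebraically closed field has a contraction of rank $n-1$. Forms with such a contraction are the *generic* forms of Berceanu and Papadima [BP].
- The algebra of such a form is an Ore extension of a one-relator algebra. It is 3-Calabi–Yau by a theorem of He, Van Oystaeyen and Zhang [HVZ], which generalizes Smith's octonion example [S]. See also [BS].

This route still needs the classification, both to find the contraction and to exclude dimension 6.

### What is new

The new step is Lemma 1, which derives a contraction of rank $n-1$ directly from 3-regularity. It removes the classification and all orbit-by-orbit calculations.

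The implication from such a contraction to the Calabi–Yau property is known, as just explained. We prove it in full by a short count, without Ore extensions, the diamond lemma or Koszul duality. Beyond linear algebra and basic homological algebra, the whole proof uses three textbook facts:

1. A family of lines parametrized by a curve cannot cover $\mathbb P^3$ over an algebraically closed field.
2. The enveloping algebra of a Lie algebra is a domain.
3. The global dimension of a connected graded algebra is the projective dimension of its trivial module.

## 2. A contraction of corank one

**Lemma 1.** *If $K$ is algebraically closed, $\alpha$ is 3-regular and $n\le7$, then some $\alpha_v$ has rank $n-1$.*

*Proof.* We use 3-regularity in the following form.

$(*)$ *If every contraction of $\tau\in\Lambda^3V^*$ is a contraction of $\alpha$, then $\tau\in K\alpha$.*

Indeed, choose a linear map $L$ with $\tau_X=\alpha_{LX}$ for all $X$. Then
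$$\alpha(LX,Y,Z)=\tau(X,Y,Z)=-\tau(Y,X,Z)=\alpha(X,LY,Z),$$
so $L$ is a scalar.

Now choose $v$ so that $\omega=\alpha_v$ has the largest possible rank $r$. Let $N$ be the radical of $\omega$, which contains $v\neq0$. Suppose, for a contradiction, that $\dim N\ge2$. Put $W=V/N$, and regard forms on $W$ as forms on $V$.

We first show that $\alpha(V,N,N)=0$, by an argument of Flanders [F]. Let $w_1,\dots,w_r$ lift a basis of $W$, and take $w\in V$ and $u,u'\in N$. Consider the minor of $\alpha_{v+tw}$ with rows $w_1,\dots,w_r,u$ and columns $w_1,\dots,w_r,u'$. It vanishes for all $t$, by maximality of $r$. Its coefficient of $t$ is $\det(\omega(w_i,w_j))\,\alpha(w,u,u')$. Hence $\alpha(w,u,u')=0$.

By nondegeneracy, $u\mapsto\alpha_u$ therefore embeds $N$ in $\Lambda^2W^*$. This forces $r>2$. Since $r$ is even and $r+\dim N\le 7$, we get
$$\dim W=r=4,\qquad \dim N\in\{2,3\}.$$
The Pfaffian of $\alpha_u\in\Lambda^2W^*$ is a quadratic form in $u\in N$, and it is nonzero at $v$. At each of its zeros $u\ne0$, the form $\alpha_u$ has rank exactly 2.

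*Case $\dim N=3$.* The zeros of the Pfaffian form a conic in $\mathbb P(N)$. For each point $[u]$ of the conic, the radical of $\alpha_u$ on $W$ is a line in $\mathbb P(W)=\mathbb P^3$. Choose $w\in V$ representing a point on none of these lines. Then $\alpha(w,u,\cdot)\ne0$ for every nonzero $u\in N$. So, in a basis of $V$ ending with a basis of $N$, the matrix of $\alpha_w$ is
$$\begin{pmatrix}*&B\\-B^{\mathsf T}&0\end{pmatrix}\qquad\text{with }\operatorname{rank}B=3.$$
Its rank is at least 6, contradicting $r=4$.

*Case $\dim N=2$.* Choose a zero $u\ne0$ of the Pfaffian. Then $v,u$ is a basis of $N$, and $\alpha_u=a\wedge b$ with $a,b\in W^*$ independent. Let $\theta,\varphi\in V^*$ restrict to the basis of $N^*$ dual to $v,u$.

The form $\alpha-\theta\wedge\omega-\varphi\wedge a\wedge b$ has zero contraction with $v$ and $u$, so it lies in $\Lambda^3W^*$. We have $\Lambda^3W^*=W^*\wedge\omega$, as one sees by writing $\omega=y_1\wedge y_2+y_3\wedge y_4$. After adding an element of $W^*$ to $\theta$, we may thus assume
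$$\alpha=\theta\wedge\omega+\varphi\wedge a\wedge b.$$

The space $\ker\theta\cap\ker\varphi$ maps isomorphically onto $W$. It therefore contains vectors $p,q$ with $\omega(p,\cdot)=a$ and $\omega(q,\cdot)=b$. Put $s=\omega(p,q)$ and $c=\theta+s\varphi$. Since $a(p)=b(q)=0$ and $a(q)=-b(p)=s$, we find
$$\alpha_u=a\wedge b,\qquad \alpha_p=a\wedge c,\qquad \alpha_q=b\wedge c.$$
These span the contractions of the nonzero form $a\wedge b\wedge c$. By $(*)$, $\alpha$ is a multiple of $a\wedge b\wedge c$. As $n=6$, this contradicts nondegeneracy. ∎

## 3. Exactness by counting words

Let $x$ be the column $(x_1,\dots,x_n)^{\mathsf T}$, and let $M(x)$ be the skew-symmetric matrix with entries $M_{ik}=\sum_j\alpha_{ijk}x_j$. The entries of $M(x)x$ are the $f_i$, and so are those of $x^{\mathsf T}M(x)$. Right multiplication on row vectors thus gives a complex of left $A$-modules
$$
0\to A\xrightarrow{\ x^{\mathsf T}\ }A^n\xrightarrow{\ M(x)\ }A^n\xrightarrow{\ x\ }A\to K\to0. \tag{C}
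$$
Up to isomorphism, it does not depend on the basis of $V$.

The complex is always exact at $K$, at the right-hand $A$, and at the right-hand $A^n$. To see the last of these, let $I$ be the ideal of relations in the free algebra $F$. Then $I=\sum_k Ix_k+\sum_i Ff_i$. If $\sum a_kx_k\in I$, comparing last letters gives $(a_k)\equiv(b_i)M(x)\pmod I$ for some $b_i\in F$.

The next proof exploits a single overlap among leading words. This device is familiar from the theory of potential algebras; see [IS, §3.2].

**Lemma 2.** *Let $K$ and $n\geq 3$ be arbitrary. If some $\alpha_v$ has rank $n-1$, then (C) is exact.*

*Proof.* Choose the basis so that $e_1=v$ and $\alpha_{123}\ne0$. Order words of equal length lexicographically, with $x_1>x_2>\dots>x_n$. The largest word in $f_1$ is $x_2x_3$. For $i\ge2$,
$$f_i=-\sum_{k\ge2}\alpha_{1ik}[x_1,x_k]+(\text{terms without }x_1).$$
The matrix $(\alpha_{1ik})_{i,k\ge2}$ is invertible, so these relations can be solved for the $x_1x_k$. Hence each of the $n$ *forbidden pairs*
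$$x_1x_2,\ x_1x_3,\ \dots,\ x_1x_n,\quad x_2x_3$$
is equal in $A$ to a combination of smaller words.

Call a word *reduced* if it has no forbidden pair as consecutive letters. The reduced words span $A$. So if $h_d=\dim A_d$ and $m_d$ is the number of reduced words of length $d$, then $h_d\le m_d$. Both numbers are 1 for $d=0$, and we take both to be 0 for $d<0$.

The list of forbidden pairs has two properties.

(a) No forbidden pair ends in $x_1$. Thus appending $x_1$ to a reduced word gives a reduced word.

(b) The only three-letter word containing two forbidden pairs is $x_1x_2x_3$.

Let $d\ge1$. There are $nm_{d-1}$ words of length $d$ whose first $d-1$ letters form a reduced word. Those that are not reduced consist of a reduced word followed by a forbidden pair. There are $nm_{d-2}$ words of this last shape, but we must discard those whose first $d-1$ letters are not reduced. By (a) and (b), the discarded words are exactly the reduced words of length $d-3$ followed by $x_1x_2x_3$. Hence
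$$m_d=nm_{d-1}-nm_{d-2}+m_{d-3}.\tag{1}$$

We now prove by induction that $h_d=m_d$ and that (C) is exact in degree $d$. This is clear for $d=0$. For $d\ge1$, the degree $d$ part of (C) is
$$0\to A_{d-3}\to A_{d-2}^{\,n}\to A_{d-1}^{\,n}\to A_d\to0.$$
By induction, the reduced words form a basis in each degree below $d$. By (a), right multiplication by $x_1$ is then injective on $A_{d-3}$, so the first map is injective. The only possible homology is therefore at $A_{d-2}^{\,n}$. By the Euler characteristic and (1), its dimension is
$$h_d-nh_{d-1}+nh_{d-2}-h_{d-3}=h_d-m_d\le0.$$
So the homology vanishes and $h_d=m_d$. ∎

## 4. Proof of the theorem

3-regularity says that two systems of linear equations have solution spaces of dimensions 0 and 1. It is therefore preserved on passing to an algebraic closure $\overline K$. By Lemma 1, $n-1$ is the rank of an alternating form, so $n$ is odd. By Lemma 2, (C) is exact over $\overline K$, and hence over $K$.

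Thus (C) is a minimal free resolution of $K$ of length 3, with linear differentials. So $A$ is Koszul of global dimension 3 and has the stated Hilbert series. Its relations are combinations of commutators, so $A$ is an enveloping algebra and hence a domain.

The two remaining assertions follow from the usual self-duality argument (compare [BS, §2]). We write it out in a form valid in every characteristic.

*Regularity.* Applying $\operatorname{Hom}_A(-,A)$ to the free part of (C) gives the complex
$$0\to A\xrightarrow{\ x\ }A^n\xrightarrow{\ M(x)\ }A^n\xrightarrow{\ x^{\mathsf T}\ }A\to0,\tag{2}$$
where the maps are now left multiplications on columns. The algebra $A$ has an anti-automorphism $\sigma$ with $\sigma(x_i)=-x_i$. Apply $\sigma$ to all entries and transpose. Since $M(x)$ is skew-symmetric, this turns (2) into the free part of (C), up to the signs of the maps. Hence $\operatorname{Ext}_A^i(K,A)$ is $K$ for $i=3$ and zero otherwise.

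*The Calabi–Yau property.* Put $\xi_i=x_i\otimes1-1\otimes x_i\in A^e$. Then
$$[\xi_j,\xi_k]=[x_j,x_k]\otimes1-1\otimes[x_j,x_k],$$
so the $\xi_i$ satisfy the relations of $A$. With $\mu(a\otimes b)=ab$, we obtain a complex of left $A^e$-modules
$$0\to A^e\xrightarrow{\ \xi^{\mathsf T}\ }(A^e)^n\xrightarrow{\ M(\xi)\ }(A^e)^n\xrightarrow{\ \xi\ }A^e\xrightarrow{\ \mu\ }A\to0.\tag{3}$$
Filter $A^e$ by the subspaces $A\otimes A_{\ge j}$, and the last term by the $A_{\ge j}$. This filtration is finite in each degree, and the associated graded complex is $\text{(C)}\otimes_KA$. So (3) is exact, and it is a finite free bimodule resolution of $A$.

The flip $a\otimes b\mapsto b\otimes a$ is an anti-automorphism of $A^e$ sending $\xi_i$ to $-\xi_i$. Exactly as above, it identifies the dual of the free part of (3) with that free part. So $\operatorname{Ext}^i_{A^e}(A,A^e)=0$ for $i\ne3$, and $a\otimes b\mapsto ba$ induces a bimodule isomorphism $\operatorname{Ext}^3_{A^e}(A,A^e)\cong A$. ∎

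## 5. The explicit forms of Dubois-Violette and Torrecillas

This section is not needed for the theorem. The paper [DT] also proves regularity, over any field, for a list of explicit forms that includes an infinite family. Section 4 derives the properties of $A$ from the exactness of (C) alone. By Lemma 2, it is therefore enough to give one contraction of corank one for each form. We write $ijk$ for $x_i\wedge x_j\wedge x_k$.

| Form | $v$ | Contraction with $v$ |
|---|---|---|
| $\alpha^{(p)}=\sum_{i=1}^p x_i\wedge x_{p+i}\wedge x_{2p+1}$ | $e_{2p+1}$ | $\sum_{i=1}^p x_i\wedge x_{p+i}$ |
| $\alpha^{(3)}+123$ and $\alpha^{(3)}+123+456$ | $e_7$ | $x_1\wedge x_4+x_2\wedge x_5+x_3\wedge x_6$ |
| $\rho=123+246+357$ | $e_2+e_3$ | $x_1\wedge(x_2-x_3)+x_4\wedge x_6+x_5\wedge x_7$ |
| $\beta=135+245+172+364$ | $e_1+e_3$ | $(x_3-x_1)\wedge x_5+x_7\wedge x_2+x_6\wedge x_4$ |

The last two rows are the forms treated by separate inductions in [DT, §5].
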